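\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\de}{\boldsymbol\delta}
\newcommand{\ro}{\boldsymbol\varrho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Trigonometric ideal norms and symmetrization]
{Trigonometric ideal norms and symmetrization:\\
a short proof of Wenzel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

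\begin{document}

\begin{abstract}
Wenzel proved that five sequences of ideal norms, built from the sine,
cosine and exponential systems, are uniformly equivalent. We derive his
theorem from one symmetrization lemma and one identity for Fej\'er means.

The argument treats sines and cosines simultaneously and keeps the degree
fixed. It shows that any two of the five norms differ by a factor of at
most $12$.
\end{abstract}

\maketitle

\section{Introduction}

An inequality for trigonometric polynomials with coefficients in a Banach
space has a best constant in each degree $n$. When an operator $T$ is
applied to the coefficients on the smaller side, these constants become a
sequence of ideal norms of $T$. Two inequalities can then be compared
degree by degree, even if neither has a bound independent of $n$.

Wenzel \cite{W} made this comparison for five inequalities, which concern
Fourier partial sums and the exchange of sines and cosines. He found that
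their best constants agree up to universal factors. In particular, each
of the estimates
\[
 \Big\|\sum_{k=1}^n x_k\sin kt\Big\|_2\le c\,\Big\|\sum_{k=1}^n x_k\cos kt\Big\|_2,
 \qquad
 \Big\|\sum_{k=1}^n x_k\cos kt\Big\|_2\le c\,\Big\|\sum_{k=1}^n x_k\sin kt\Big\|_2,
\]
with $c$ independent of $n$, characterizes $UMD$--spaces.

The difficult part is to bound the partial sums by just one of these two
constants. In \cite{W} the two constants are first compared with each
other, one direction requiring summation by parts and a division of
$[0,\pi]$ into three intervals. The partial sums are then bounded by the
larger constant in degree about $3n$, and subadditivity restores the
degree.

We need none of these steps. For a polynomial $g$, either estimate can be
applied to one of the functions $t\mapsto g(s+t)\pm g(s-t)$, and averaging
over $s$ bounds the conjugate function of $g$. A partial sum is the upper
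half of one Fej\'er mean plus the lower half of a shifted one. These two
observations give the difficult inequality with the constant $6$, where
the propositions of \cite{W} give $864$ and $192$.

Both observations have precedents. Averaging over a second angle is used
in \cite[Lemmas 6.1--6.3]{W} for one direction of the comparison between
sines and cosines. Smoothing followed by a shift of frequencies occurs,
with the de la Vall\'ee Poussin kernel, in \cite[Proposition 6.3]{W},
where the idea is attributed to M.~Junge. Shifted Fej\'er kernels are
familiar from the convolution proof of Bernstein's inequality, and the
last step of Lemma~\ref{sym} is the usual symmetrization inequality of
probability theory. Our contribution is the way these devices are
combined. All comparisons refer to the arXiv version of \cite{W}; the text
of the later monograph \cite{PW} was not available to us.

\section{Ideal norms}

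Throughout, $T:X\to Y$ is a bounded linear operator between complex Banach
spaces. Real spaces are treated in Remark~\ref{real}.

An \emph{ideal norm} $\al$ provides a norm on each space of bounded
operators, subject to $\al(BTA)\le\|B\|\,\al(T)\,\|A\|$; see \cite{PW}.
No result from the theory of ideal norms will be used.

\begin{definition}
Sequences $(\al_n)$ and $(\be_n)$ of ideal norms are \emph{uniformly
equivalent} if $c^{-1}\al_n(T)\le\be_n(T)\le c\,\al_n(T)$ with a constant
$c>0$ that depends on neither $n$ nor $T$.
\end{definition}

\section{Orthonormal systems}

Functions are $2\pi$--periodic, and integrals are taken over $[-\pi,\pi]$
with respect to the probability measure $dm(t)=dt/2\pi$. For $f$ in the
Bochner space $L_2^X$ and a scalar function $a\in L_2$, put
\[
 \|f\|_2=\Big(\int\|f\|^2\,dm\Big)^{1/2},\qquad
 (f,a)=\int f\,\overline a\,dm .
\]
Let $\Acal_n=(a_1,\dots,a_n)$ and $\Bcal_n=(b_1,\dots,b_n)$ be orthonormal
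in $L_2$.

\begin{definition}
We denote by $\ro(T|\Bcal_n,\Acal_n)$ and $\de(T|\Bcal_n,\Acal_n)$,
respectively, the best constants in
\begin{align}
 \Big\|\sum_{k=1}^n Tx_k\,b_k\Big\|_2
   &\le c\,\Big\|\sum_{k=1}^n x_k\,a_k\Big\|_2
   &&(x_1,\dots,x_n\in X),\label{defr}\\
 \Big\|\sum_{k=1}^n T(f,a_k)\,b_k\Big\|_2
   &\le c\,\|f\|_2
   &&(f\in L_2^X).\label{defd}
\end{align}
\end{definition}

\begin{proposition}\label{trivial}
$\|T\|\le\ro(T|\Bcal_n,\Acal_n)\le\de(T|\Bcal_n,\Acal_n)$.
\end{proposition}

\begin{proof}
Take $x_2=\dots=x_n=0$ in \eqref{defr}, and $f=\sum x_ka_k$ in
\eqref{defd}.
\end{proof}

\section{Trigonometric orthonormal systems}

Let $e_k(t)=e^{ikt}$, $c_k(t)=\sqrt2\cos kt$ and $s_k(t)=\sqrt2\sin kt$,
so that
\begin{equation}\label{euler}
 e_k+e_{-k}=\sqrt2\,c_k,\qquad e_k-e_{-k}=i\sqrt2\,s_k .
\end{equation}
The indices $k=1,\dots,n$ give the systems $\Ecal_n$, $\Ccal_n$ and
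$\Scal_n$. With $\hat f(k)=(f,e_k)$, set
\[
 P_nf=\sum_{k=1}^n\hat f(k)\,e_k,\qquad
 Hg=\sum_{k\ne0}\sgn(k)\,\hat g(k)\,e_k ,
\]
where $g$ is a trigonometric polynomial. Thus $\de(T|\Ecal_n,\Ecal_n)$ is
the norm of $f\mapsto TP_nf$, and $-iHg$ is the conjugate function of $g$.

The Fej\'er kernel
\[
 F_n=\frac1{n+1}\Big|\sum_{j=0}^n e_j\Big|^2
    =\sum_{|k|\le n}\Big(1-\frac{|k|}{n+1}\Big)e_k
\]
is non-negative and has integral $1$. Minkowski's inequality therefore
gives $\|F_n*f\|_2\le\|f\|_2$. Since also $\|\hat f(0)\|\le\|f\|_2$, the
Fej\'er mean without its constant term,
\[
 \sigma_nf=F_n*f-\hat f(0)
   =\sum_{0<|k|\le n}\Big(1-\frac{|k|}{n+1}\Big)\hat f(k)\,e_k,
\]
satisfies
\begin{equation}\label{fejer}
 \|\sigma_nf\|_2\le2\,\|f\|_2 .
\end{equation}

\section{Main result}

Here is Wenzel's theorem, with the constants that our proof provides.

\begin{theorem}
Let $(\Bcal_n,\Acal_n)$ be either $(\Scal_n,\Ccal_n)$ or
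$(\Ccal_n,\Scal_n)$. For every operator $T$ and every $n\ge1$,
\[
 \ro(T|\Bcal_n,\Acal_n)\le\de(T|\Bcal_n,\Acal_n)
 \le2\,\de(T|\Ecal_n,\Ecal_n)\le12\,\ro(T|\Bcal_n,\Acal_n).
\]
Consequently the five sequences
\[
 \de(\Ecal_n,\Ecal_n),\quad\de(\Scal_n,\Ccal_n),\quad
 \de(\Ccal_n,\Scal_n),\quad\ro(\Scal_n,\Ccal_n),\quad\ro(\Ccal_n,\Scal_n)
\]
are uniformly equivalent.
\end{theorem}

Recall that $X$ is a \emph{$UMD$--space} if $X$--valued martingale
difference sequences are unconditional in $L_2$, with a common constant.
By theorems of Burkholder \cite{Bu} and Bourgain \cite{Bo}, this happens
exactly when $\|Hg\|_2\le c\,\|g\|_2$ for some $c$ and all $X$--valued
trigonometric polynomials $g$. This fact enters only in the following
corollary, which is also in \cite{W}.

\begin{corollary}
A Banach space $X$ is a $UMD$--space if and only if one, and then each, of
the five sequences is bounded at the identity of $X$.
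\end{corollary}

\begin{proof}
Since $Hc_k=is_k$, a bound for $H$ is a bound for $\ro(\Scal_n,\Ccal_n)$.
The converse follows from Lemma~\ref{sym} below, applied to
$g-\hat g(0)$. The theorem takes care of the other four sequences.
\end{proof}

\section{Proof of the main result}

Fix $T$ and $n$, and let $r$ be either one of the numbers
$\ro(T|\Scal_n,\Ccal_n)$ and $\ro(T|\Ccal_n,\Scal_n)$.

\begin{lemma}\label{sym}
If $g=\sum_{0<|k|\le n}x_ke_k$ with $x_k\in X$, then
$\|THg\|_2\le2r\,\|g\|_2$.
\end{lemma}

\begin{proof}
Let $\eps=1$ for the first choice of $r$ and $\eps=-1$ for the second. Fix
$s$ and put $y_k=x_ke^{iks}+\eps x_{-k}e^{-iks}$. Pairing the frequencies
$k$ and $-k$ gives
\begin{align*}
 g(s+t)+\eps\,g(s-t)&=\sum_{k=1}^n y_k\,(e^{ikt}+\eps e^{-ikt}),\\
 Hg(s+t)-\eps\,Hg(s-t)&=\sum_{k=1}^n y_k\,(e^{ikt}-\eps e^{-ikt}).
\end{align*}
By \eqref{euler}, these are a cosine sum and a sine sum in $t$, with the
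same coefficients up to a factor $i$. So the definition of $r$ shows that
$G=THg$ satisfies
\[
 \int\|G(s+t)-\eps G(s-t)\|^2\,dm(t)
 \le r^2\int\|g(s+t)+\eps g(s-t)\|^2\,dm(t).
\]
Integrate over $s$. By the triangle inequality and translation invariance,
the right side is then at most $4r^2\|g\|_2^2$. On the left, substitute
$s=u-t$ for each fixed $t$. As $G$ has no constant term,
$\int G(u-2t)\,dm(t)=0$ for every $u$, and Jensen's inequality in $t$
yields
\[
 \iint\|G(u)-\eps G(u-2t)\|^2\,dm(t)\,dm(u)
 \ge\int\|G(u)\|^2\,dm(u)=\|THg\|_2^2 .\qedhere
\]
\end{proof}

We pass from polynomials to arbitrary functions by writing
$1=(1-\frac k{n+1})+\frac k{n+1}$.

\begin{proposition}\label{hard}
$\de(T|\Ecal_n,\Ecal_n)\le6r$.
\end{proposition}

\begin{proof}
Given $f\in L_2^X$, let $N=n+1$, $g=\sigma_nf$ and $h=\sigma_n(e_{-N}f)$.
The part of $g$ with positive frequencies is
\[
 \tfrac12(g+Hg)=\sum_{k=1}^n\Big(1-\frac kN\Big)\hat f(k)\,e_k .
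\]
The part of $h$ with negative frequencies, multiplied by $e_N$, is
\[
 \tfrac12\,e_N\,(h-Hh)=\sum_{j=1}^n\Big(1-\frac jN\Big)\hat f(N-j)\,e_{N-j}
 =\sum_{k=1}^n\frac kN\,\hat f(k)\,e_k .
\]
These two expressions add up to $P_nf$. Lemma~\ref{sym} applies to both
$g$ and $h$, and $\|T\|\le r$ by Proposition~\ref{trivial}. Together with
\eqref{fejer}, this gives
\[
 \|TP_nf\|_2\le\tfrac12\,(\|T\|+2r)\,(\|g\|_2+\|h\|_2)\le6r\,\|f\|_2 .
 \qedhere
\]
\end{proof}

The remaining inequality needs only even and odd parts.

\begin{proposition}\label{easy}
Both $\de(T|\Scal_n,\Ccal_n)$ and $\de(T|\Ccal_n,\Scal_n)$ are at most
$2\,\de(T|\Ecal_n,\Ecal_n)$.
\end{proposition}

\begin{proof}
The maps $Q_\pm f(t)=\frac12(f(t)\pm f(-t))$ are contractions on $L_2^X$
and on $L_2^Y$, and they commute with $T$. By \eqref{euler}, the $k$--th
Fourier coefficients of $Q_+f$ and $Q_-f$ are $(f,c_k)/\sqrt2$ and
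$-i(f,s_k)/\sqrt2$, while $Q_+e_k=c_k/\sqrt2$ and $Q_-e_k=is_k/\sqrt2$.
Hence
\[
 \sum_{k=1}^n(f,c_k)\,s_k=-2i\,Q_-P_nQ_+f,\qquad
 \sum_{k=1}^n(f,s_k)\,c_k=2i\,Q_+P_nQ_-f .
\]
Apply $T$ and take norms.
\end{proof}

\begin{proof}[Proof of the theorem]
The three inequalities are Propositions~\ref{trivial}, \ref{easy} and
\ref{hard}, in this order. They place each of the five norms between
$\frac16\de(T|\Ecal_n,\Ecal_n)$ and $2\,\de(T|\Ecal_n,\Ecal_n)$.
\end{proof}

\begin{remark}
Lemma~\ref{sym}, applied to sine sums and to cosine sums, shows that each
of $\ro(\Scal_n,\Ccal_n)$ and $\ro(\Ccal_n,\Scal_n)$ is at most twice the
other. The corresponding factors in \cite[Propositions 6.1 and 6.2]{W} are
$2$ and $9$.
\end{remark}

\begin{remark}\label{real}
For real spaces, the statement in \cite{W} replaces $\Ecal_n$ by the
system $\Tcal_n=(1,c_1,\dots,c_n,s_1,\dots,s_n)$. This version follows by
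complexification. Give $X+iX$, and likewise $Y+iY$, the complex norm
\[
 \|z\|^2=2\int\|\operatorname{Re}(e^{i\theta}z)\|^2\,dm(\theta),
\]
which extends the original one. For real-valued systems, $T$ and its
complexification $T_{\mathbb C}$ have the same norms $\ro$ and $\de$. To
see this, apply \eqref{defr} to $\operatorname{Re}(e^{i\theta}x_k)$, or
\eqref{defd} to $\operatorname{Re}(e^{i\theta}f)$, square, and integrate
over $\theta$; the reverse inequalities follow by restriction.

Write $d_n=\de(T_{\mathbb C}|\Ecal_n,\Ecal_n)$ and
$r_n=\ro(T_{\mathbb C}|\Scal_n,\Ccal_n)$. The projection associated with
$\Tcal_n$ is $f\mapsto e_{-n-1}P_{2n+1}(e_{n+1}f)$, so
$\de(T|\Tcal_n,\Tcal_n)=d_{2n+1}$. The identity
\[
 P_{2n+1}f=P_nf+e_nP_n(e_{-n}f)+\hat f(2n+1)\,e_{2n+1}
\]
gives $d_{2n+1}\le2d_n+\|T_{\mathbb C}\|\le3d_n$. Since $r_n$ is
non-decreasing in $n$, the theorem gives
$d_n\le6r_n\le6r_{2n+1}\le12d_{2n+1}$. Thus $\de(\Tcal_n,\Tcal_n)$ is
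uniformly equivalent to the four sequences formed with sines and cosines.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bo}
Bourgain, J.: \emph{Some remarks on Banach spaces in which martingale
difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983),
163--168.

\bibitem{Bu}
Burkholder, D.~L.: \emph{A geometric condition that implies the existence
of certain singular integrals of Banach-space-valued functions},
Conference on harmonic analysis in honor of Antoni Zygmund (Chicago,
1981), Wadsworth, Belmont, 1983, pp.~270--286.

\bibitem{PW}
Pietsch, A. and Wenzel, J.: \emph{Orthonormal systems and Banach space
geometry}, Encyclopedia of Mathematics and its Applications, vol.~70,
Cambridge University Press, Cambridge, 1998.

\bibitem{W}
Wenzel, J.: \emph{Ideal norms and trigonometric orthonormal systems},
Studia Math. \textbf{112} (1994), 59--74; arXiv:math/9404208.

\end{thebibliography}

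\end{document}
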